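\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\fc}{{\mathcal F}}
\newcommand{\ec}{{\mathcal E}}
\newcommand{\gc}{{\mathcal G}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{introlem}{Lemma \ref{l:removal}}

\begin{document}

\title{Sharp redundancy bounds for weakly localized frames}
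\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A measure of redundancy should predict how much of a frame can be discarded.
Balan, Casazza and Landau showed that $\ell^1$-localized frames have
subframes of density arbitrarily close to one, and Bownik and van Velthoven
extended this to wider classes. We determine the exact cost of such a
reduction in the lower frame bound, assuming only a one-sided $\ell^2$ decay
condition. A frame of density at most $D$ has a subframe of density at most
$r\in(1,D)$ whose frame operator is at least $c$ times the original one, for
every $c<D^{-2}(\sqrt{r(D-1)}-\sqrt{D-r})^2$, and this threshold is best
possible. We apply this to Gabor frames with arbitrary $L^2$ windows and to
exponentials on arbitrary sets of finite measure. The main tool is a removal
lemma, valid for every frame, which thins all blocks of a partition at once.
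We also show that the intrinsic redundancy of Balan and Landau can be reduced
at the same optimal cost under a boundary condition, and that in general it
cannot be reduced at all. This answers their question in the negative.
\end{abstract}

\section{Introduction}

A basis of a Hilbert space has no element to spare: once a vector is lost,
the others no longer span. An overcomplete system may survive the loss of
many of its elements, although reconstruction from those that remain becomes
less stable. This paper is about the exact tradeoff between the number of
elements kept and the stability that is left.

Let $H$ be a separable complex Hilbert space. A countable family
$\fc=\{f_i\}_{i\in I}$ in $H$ is a {\em frame} with {\em bounds}
$0<A\le B<\infty$ when
\[ A\norm{h}^2\le\sum_{i\in I}|\ip{h}{f_i}|^2\le B\norm{h}^2\qquad(h\in H), \]
and a {\em Parseval} frame when $A=B=1$. For $J\subset I$ write
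$\fc[J]=\{f_i\}_{i\in J}$ and $S_J=\sum_{i\in J}\ip{\cdot}{f_i}f_i$, so that
$S=S_I$ is the frame operator. We call $\fc[J]$ a {\em subframe} if it is a
frame for all of $H$. An inequality $S_J\ge cS$ with $c>0$ makes $\fc[J]$ a
subframe with bounds $cA$ and $B$.

Balan, Casazza and Landau \cite{BCL} singled out the following test for any
proposed measure of the redundancy of infinite frames.
\begin{enumerate}
\item[${\bf P_1}$:] By passing to a subframe, the redundancy can be brought
below any prescribed number $r>1$.
\end{enumerate}
There are two main candidates: the density of the index set, and the
intrinsic redundancy function of \cite{BL}. For each we prove $P_1$ under a
weak decay hypothesis and with the optimal constant $c$.

\subsection{Results: the best lower bound for a subframe of given density}

The main theorem of \cite{BCL} proves $P_1$ for the density of a frame that
has finite upper density and is $\ell^1$-localized with respect to an
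$\ell^1$-self-localized frame. This settled a conjecture from
\cite{BCHL1,BCHL2} and covers Gabor frames with windows in $M^1(\R^d)$.
The lower frame bound obtained there at density $1+\eps$ is exponentially
small in $\eps^{-2}$.

The strongest later result we know of is due to Bownik and van Velthoven
\cite{BV2}. By iterating a selector form of the Kadison--Singer theorem,
they prove $P_1$ in reproducing kernel spaces over doubling metric measure
spaces, provided density is the reciprocal of the frame measure. They verify
this identity for Gabor frames with $L^2$ windows, for exponentials on sets
of finite measure, and for systems with both weak localization and the
homogeneous approximation property. Their general theorem does not specify
the lower frame bound. For exponentials they obtain bounds proportional to
the measure of the set, extending \cite{BV1}. Riesz sequences are treated in
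\cite{BV3}.

We keep only weak localization, which asks that the coefficients of the
$f_i$ against some reference frame have uniformly small $\ell^2$ tails (see
Section \ref{s:2}). It holds for the frames of \cite{BCL} and for the three
classes just listed. Self-localization of the reference frame, the
homogeneous approximation property and doubling are not needed. For $1<r<D$
put
\begin{equation}\label{e:gamma}
\gamma(r,D)=\left(\frac{\sqrt{r(D-1)}-\sqrt{D-r}}{D}\right)^2
=\left(\frac{r-1}{\sqrt{r(D-1)}+\sqrt{D-r}}\right)^2 .
\end{equation}

\begin{Theorem}\label{t:main}
Let $1<r<D<\infty$.

(a) Let $\fc=\{f_i\}_{i\in I}$ be a weakly localized frame of upper density
$D^+(I)\le D$. For every $0<c<\gamma(r,D)$ there is $J\subset I$ with
\[ D^+(J)\le r\qquad\mbox{and}\qquad S_J\ge cS. \]

(b) For every $c>\gamma(r,D)$ this conclusion fails for some Parseval frame
of upper density at most $D$ that is $\ell^1$-localized with respect to an
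orthonormal basis indexed by $\Z$.
\end{Theorem}

The second expression in (\ref{e:gamma}) gives
\begin{equation}\label{e:gammalow}
\gamma(r,D)>\frac{(\sqrt r-1)^2}{D-1},\qquad
\gamma(1+\eps,D)\sim\frac{\eps^2}{4(D-1)}\quad(\eps\to0).
\end{equation}
For the Gabor system $\gc(g;\Lambda)$ of time-frequency shifts of $g$ along
$\Lambda\subset\R^{2d}$, with upper Beurling density $D_B^+$, we get a bound
in which the smoothness and decay of the window play no role.

\begin{Theorem}\label{t:gabor}
Let $g\in L^2(\R^d)$ and let $\gc(g;\Lambda)$ be a frame with bounds $A,B$.
For each $0<\eps\le1$ there is $J\subset\Lambda$ with $D_B^+(J)\le1+\eps$
such that $\gc(g;J)$ is a frame with lower bound
$(\sqrt{1+\eps}-1)^2\norm{g}^2A/B$.
\end{Theorem}

Both theorems rest on a statement with no localization hypothesis. Define
the {\em trace} of a finite set $Q\subset I$ by
\[ \tau(Q)=\sum_{i\in Q}\ip{f_i}{S^{-1}f_i}. \]

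\begin{introlem}[Simultaneous removal]
Let $\{f_i\}_{i\in I}$ be any frame and $\{C_k\}$ any partition of $I$ into
finite sets. For all $s>0$ and $0<c<1$ there is $J\subset I$ with
$S_J\ge cS$ and
\[ |J\cap C_k|<\frac{s+c}{1+s}\left(|C_k|+\frac{\tau(C_k)}{s}\right)+2
\qquad\mbox{for every }k. \]
\end{introlem}

For a finite frame and a single block, this estimate and the constant
(\ref{e:gamma}) follow from the work of Ravichandran \cite{Ra}; see also
\cite[Theorem 5.1]{MSS3}. What is new is that it holds in infinitely many
interacting blocks simultaneously, at the price of one extra vector per
block. Blockwise selection theorems appear in \cite{BoL,Bo,LR,CL}. The most
recent of these, by Chen and Liu \cite{CL}, chooses a Riesz sequence with a
prescribed number of vectors in each block, but that number must be less than
$1/(6+4\sqrt2)$ times the largest rank of a block. Our proof uses the
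interlacing and barrier methods of \cite{BSS,MSS1,MSS2}, applied to principal
minors as in \cite{Ra,LR}. Its new step is Lemma \ref{l:barrier}.

\subsection{Consequences: intrinsic redundancy}

Density refers to a geometry outside the frame. Balan and Landau \cite{BL}
proposed a notion that needs only an increasing sequence of finite sets $I_n$
exhausting the infinite set $I$. Their {\em redundancy function} assigns to
each free ultrafilter the limit of $|I_n|/\tau(I_n)$ along it. Its largest
value is
\[ R^+(\fc)=\limsup_{n\to\infty}\frac{|I_n|}{\tau(I_n)}. \]
As in \cite[Section 7]{BCL}, a subframe $\fc[J]$ is measured with the sets
$J\cap I_n$ and its own frame operator. Whether this redundancy satisfies
$P_1$ was asked in \cite[p.~673]{BL}, and \cite{BV2} records the general case
as open. We give a positive answer with no reference frame and no metric,
under a condition in the spirit of the non-expansiveness of \cite{BL}.

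\begin{Theorem}\label{t:intrinsic}
Let $\fc$ be a frame with $R^+(\fc)\le D<\infty$ and
\begin{equation}\label{e:boundary}
\sum_{i\in I_n}\sum_{j\notin I_n}|\ip{f_i}{f_j}|^2=o(|I_n|).
\end{equation}
For each $1<r<D$ there is $J\subset I$ with $S_J\ge\gamma(r,D)S$ and
$R^+(\fc[J])\le r$. No larger constant can replace $\gamma(r,D)$.
\end{Theorem}

Without (\ref{e:boundary}) the answer is negative.

\begin{Theorem}\label{t:counter}
There is a frame $\{f_i\}_{i\in\N}$ with $1\le\norm{f_i}^2\le2$ such that,
for $I_n=\{1,\dots,n\}$, the redundancy function of every subframe, including
the frame itself, is identically $2$.
\end{Theorem}

\subsection{Organization}

Section \ref{s:2} defines weak localization and density. Section \ref{s:3}
proves the removal lemma and a lemma comparing the traces of two frames.
These are combined in Section \ref{s:4}, which proves both parts of Theorem
\ref{t:main}. Section \ref{s:5} treats Gabor systems, exponentials and
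reproducing kernels, and contains the proof of Theorem \ref{t:gabor}.
Theorems \ref{t:intrinsic} and \ref{t:counter} are proved in Section
\ref{s:6}.

\section{Notation: weakly localized frames}\label{s:2}

Let $X$ be a metric space with a Borel measure $\mu$ that is finite on the
closed balls $B_N(x)$. We assume that, as $N\to\infty$,
\begin{equation}\label{e:growth}
v(N):=\inf_{x}\mu(B_N(x))\to\infty,\qquad
\sup_{x}\frac{\mu(B_{N+\rho}(x))}{\mu(B_N(x))}\to1\quad\mbox{for each }\rho>0.
\end{equation}
Examples are the groups $\Z^d\times\Z_m$ of \cite{BCL} with counting measure,
$\R^n$ with the maximum norm and a multiple of Lebesgue measure, and the
spaces considered in \cite[Section 3]{BV2}.

A {\em frame over $(X,\mu)$} is a weakly measurable family
$\ec=\{e_x\}_{x\in X}$ in $H$ for which
$S_\ec=\int_X\ip{\cdot}{e_x}e_x\,d\mu(x)$ is bounded and satisfies
$S_\ec\ge A_\ec\one$ for some $A_\ec>0$. For measurable $E\subset X$ put
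\[ \tau_\ec(E)=\int_E\ip{e_x}{S_\ec^{-1}e_x}\,d\mu(x). \]
We call $\ec$ a {\em reference frame} if $\ip{e_x}{S_\ec^{-1}e_x}\le1$ for all
$x$, so that $\tau_\ec(E)\le\mu(E)$. This normalization is automatic when
$\mu$ is counting measure. It also holds for Parseval frames of unit vectors.

\begin{Definition}
A frame $\{f_i\}_{i\in I}$ is {\em weakly localized} with respect to a
reference frame $\ec$ and a map $a:I\to X$ if
\[ \Delta(\rho):=\sup_{i\in I}\int_{X\setminus B_\rho(a(i))}
|\ip{f_i}{e_x}|^2\,d\mu(x)\longrightarrow0\qquad(\rho\to\infty). \]
\end{Definition}

On a discrete group this is the $\ell^2$-row decay of \cite{BCHL1}, and for
reproducing kernels it is the weak localization of \cite{FGHKR,BV2}. Recall
that $\ell^p$-localization means $|\ip{f_i}{e_x}|\le w(a(i)-x)$ with
$w\in\ell^p$. For $p\le2$ it implies weak localization, because
$\Delta(\rho)\le\sum_{|x|>\rho}w(x)^2$.

Write $Q_N(x)=a^{-1}(B_N(x))$. The {\em upper density} of $J\subset I$ and
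the {\em upper trace density} of $\fc$ are
\[ D^+(J)=\limsup_{N\to\infty}\sup_{x}\frac{|J\cap Q_N(x)|}{\mu(B_N(x))},
\qquad
\tau^+=\limsup_{N\to\infty}\sup_{x}\frac{\tau(Q_N(x))}{\mu(B_N(x))}. \]
If $D^+(I)<\infty$, all the sets $Q_N(x)$ are finite. On $\R^n$ with Lebesgue
measure, $D^+$ is the Beurling density $D_B^+$.

Finally, $u_i=S^{-1/2}f_i$ denotes the canonical Parseval frame. Its Gram
matrix $P$ is the orthogonal projection of $\ell^2(I)$ whose kernel consists
of the sequences $\beta$ with $\sum\beta_if_i=0$, and
$P_{ii}=\norm{u_i}^2=\ip{f_i}{S^{-1}f_i}\le1$.

\section{The two main lemmas}\label{s:3}

Lemma \ref{l:removal} bounds the size of a subframe in terms of traces, and
Lemma \ref{l:compare} bounds the traces.

\subsection{Simultaneous removal}

In \cite{BCL} the frame is first truncated, so that each block spans a space
of small dimension, and the blocks are then thinned one by one. The
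truncation error is controlled in operator norm by $\ell^1$ decay. Without
truncation, a block taken in isolation may have nothing to spare.

\begin{Example}
Let $\Omega\subset[0,1]$ have positive measure. The functions $e^{2\pi inx}$,
$n\in\Z$, form a Parseval frame for $L^2(\Omega)$, and $\tau(C)=|\Omega||C|$
for finite $C\subset\Z$. Every finite subfamily is linearly independent.
Hence no proper subset $J$ of $C$ satisfies $S_J\ge cS_C$ with $c>0$, however
small $|\Omega|$ is.
\end{Example}

The blocks must therefore be handled together.

\begin{Lemma}[Simultaneous removal]\label{l:removal}
Let $\{f_i\}_{i\in I}$ be any frame and $\{C_k\}$ any partition of $I$ into
finite sets. For all $s>0$ and $0<c<1$ there is $J\subset I$ with
$S_J\ge cS$ and
\begin{equation}\label{e:removal}
|J\cap C_k|<\frac{s+c}{1+s}\left(|C_k|+\frac{\tau(C_k)}{s}\right)+2
\qquad\mbox{for every }k.
\end{equation}
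\end{Lemma}

A real polynomial is {\em real stable} if it has no zero with all coordinates
in the open upper half-plane. In one variable this means that it is nonzero
and real-rooted. We quote two standard facts.

\begin{enumerate}
\item[(F1)] (See \cite[Section 2]{Wg}.) If $M$ is Hermitian, then
$\det(M+\diag(w))$ is real stable in $w$. Giving a variable a real value,
identifying variables, and taking a partial derivative each turn a real
stable polynomial into one that is real stable or zero.
\item[(F2)] (\cite[Lemmas 4.2 and 4.5]{MSS1}.) Let $q_1,\dots,q_m$ have the
same positive degree and positive leading coefficients, and let all their
convex combinations be real-rooted. Then the largest root of some $q_i$ is at
most the largest root of $q_1+\dots+q_m$.
\end{enumerate}
The operators $\sum\theta_i\partial_i$ with $\theta_i\ge0$ may be added to the
list in (F1). Indeed, $p(w+y\theta)$ is real stable in $(w,y)$, and we may
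differentiate in $y$ and set $y=0$.

We begin with the known one-variable barrier estimate (see
\cite[Section 3]{Ra}), including a proof for completeness.

\begin{Lemma}\label{l:one}
Let $q$ be real-rooted and positive on $[0,\infty)$, and let
$q'(0)\le\phi\,q(0)$ with $\phi>0$. If $0\le n\le\deg q$, then
\[ q^{(n)}>0\quad\mbox{and}\quad q^{(n+1)}\le\phi\,q^{(n)}
\qquad\mbox{on }[-n/\phi,\infty). \]
\end{Lemma}

\begin{proof}
The logarithmic derivative of a real-rooted polynomial is nonincreasing to
the right of its roots. This gives the case $n=0$. By induction and
translation it remains to treat $n=1$, and by scaling we may take $\phi=1$.
Degree one is trivial, so let $q$ have at least two roots $-y_j<0$, listed
with multiplicity. From $\sum1/y_j\le1$ we get $y_j>1$, so $q$ and $q'$ are
positive on $[-1,\infty)$. Put $w_j=1/(y_j-1)$. Since $w_j/(1+w_j)=1/y_j$,
the Cauchy--Schwarz inequality yields
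\[ \Big(\sum w_j\Big)^2\le\Big(\sum w_j(1+w_j)\Big)\Big(\sum\frac1{y_j}\Big)
\le\sum w_j+\sum w_j^2. \]
At $-1$ we have $q'/q=\sum w_j$ and $q''/q=(\sum w_j)^2-\sum w_j^2$. Thus
$q''(-1)\le q'(-1)$, and the monotonicity of $q''/q'$ finishes the proof.
\end{proof}

Following \cite{MSS2}, say that $z\in\R^K$ is {\em above the roots} of a real
stable polynomial $p$ if $p>0$ on $z+[0,\infty)^K$, and put
$\Phi_l^p=\partial_lp/p$. At such a point $\Phi_l^p\ge0$, since it is the
logarithmic derivative of a real-rooted polynomial to the right of its roots.
Let $\e_k$ be the $k$th coordinate vector. For $z$ above the roots,
\begin{equation}\label{e:pick}
\Phi_l^p(z+x\e_k)=b+\sum_\lambda\frac{m_\lambda}{x-\lambda},
\qquad b\ge0,\ m_\lambda\ge0,
\end{equation}
where $\lambda$ runs over the distinct roots of $x\mapsto p(z+x\e_k)$, all of
which are negative.

To see this, note that stability gives $\operatorname{Im}\Phi_l^p\le0$ when
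all coordinates lie in the upper half-plane. By continuity the left side of
(\ref{e:pick}) is a real rational function with nonpositive imaginary part
for $\operatorname{Im}x>0$. Every such function has the form
$b-b'x+\sum m_\lambda/(x-\lambda)$ with $b',m_\lambda\ge0$. Nonnegativity for
$x\ge0$ then forces $b'=0$ and $b\ge0$. In particular, above the roots,
$\Phi_l^p$ is nonincreasing in every variable.

The next lemma takes all the derivatives in one variable in a single step.
Lemma \ref{l:one} asks for $t\phi$ derivatives to move that variable a
distance $t$. One further derivative is enough to protect all the other
variables.

\begin{Lemma}\label{l:barrier}
Let $p$ be real stable, let $z$ be above its roots, and let $t,\phi>0$ with
$\Phi_k^p(z)\le\phi$. Let $n\ge t\phi+1$ be an integer such that
$\tilde p=\partial_k^np$ is not identically zero. Then $z-t\e_k$ is above the
roots of $\tilde p$, and
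\[ \Phi_l^{\tilde p}(z-t\e_k)\le\Phi_l^p(z)\qquad\mbox{for every }l. \]
\end{Lemma}

\begin{proof}
Let $O=z+[0,\infty)^K$. If $\partial_kp$ vanished at some $y\in O$, then
$\Phi_k^p$, being nonnegative and nonincreasing, would vanish on
$y+[0,\infty)^K$, and $\partial_kp$ would be identically zero. So
$\partial_kp>0$ on $O$, and by repetition $\tilde p>0$ on $O$. For $y\in O$,
the polynomial $x\mapsto p(y+x\e_k)$ therefore has degree at least $n$. Its
logarithmic derivative at $0$ is $\Phi_k^p(y)\le\phi$. As $t\le n/\phi$,
Lemma \ref{l:one} gives $\tilde p(y-t\e_k)>0$. This is the first assertion.

Put $q(x)=p(z+x\e_k)$, and $q_\lambda(x)=q(x)/(x-\lambda)$ for each root
$\lambda<0$ of $q$. Each $q_\lambda$ satisfies the hypotheses of Lemma
\ref{l:one} and has degree at least $n-1$. Since $t\le(n-1)/\phi$,
\[ q_\lambda^{(n-1)}(-t)>0,\qquad
q_\lambda^{(n)}(-t)\le\phi\,q_\lambda^{(n-1)}(-t). \]
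The Leibniz rule for $q=(x-\lambda)q_\lambda$ now gives
\begin{equation}\label{e:leibniz}
q^{(n)}(-t)-|\lambda|\,q_\lambda^{(n)}(-t)
=n\,q_\lambda^{(n-1)}(-t)-t\,q_\lambda^{(n)}(-t)
\ge(n-t\phi)\,q_\lambda^{(n-1)}(-t)>0.
\end{equation}
By (\ref{e:pick}), $\partial_lp(z+x\e_k)=b\,q(x)+\sum m_\lambda q_\lambda(x)$.
Differentiate $n$ times, set $x=-t$ and use (\ref{e:leibniz}):
\[ \partial_l\tilde p(z-t\e_k)
\le\Big(b+\sum_\lambda\frac{m_\lambda}{|\lambda|}\Big)q^{(n)}(-t)
=\Phi_l^p(z)\,\tilde p(z-t\e_k).\qedhere \]
\end{proof}

For an operator $M$ on $\ell^2(I)$ and $E\subset I$, let $M_E$ be its
compression to $\ell^2(E)$. If $M$ is positive and invertible, then
\begin{equation}\label{e:compress}
((M_E)^{-1})_{ii}\le(M^{-1})_{ii}\qquad(i\in E).
\end{equation}
This follows by restricting the supremum in
$\ip{M^{-1}h}{h}=\sup_g(2\operatorname{Re}\ip{h}{g}-\ip{Mg}{g})$ to
$g\in\ell^2(E)$.

\begin{Lemma}\label{l:matrix}
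Let $M$ be a bounded, positive, invertible operator on $\ell^2(I)$, and let
$\{C_k\}$ partition $I$ into nonempty finite sets. Let $t>0$ and
$\phi_k\ge\sum_{i\in C_k}(M^{-1})_{ii}$. Then there is $J\subset I$ with
\[ M_{I\setminus J}\ge t\one\qquad\mbox{and}\qquad
|J\cap C_k|\le n_k:=\lceil t\phi_k\rceil+1\quad\mbox{for every }k. \]
\end{Lemma}

\begin{proof}
Put every block with $|C_k|\le n_k$ entirely into $J$. By (\ref{e:compress})
the hypotheses persist for the compression of $M$ to the other blocks. We may
thus assume $n_k<|C_k|$ for all $k$. In Steps 1 and 2 we suppose that there
are finitely many blocks $C_1,\dots,C_K$.

{\bf Step 1.} Let $E_k$ be the coordinate projection onto $\ell^2(C_k)$ and
\[ p(z)=\det(M+z_1E_1+\dots+z_KE_K). \]
This polynomial is real stable, $0$ is above its roots, and
$\Phi_k^p(0)=\tr(M^{-1}E_k)\le\phi_k$. It contains the monomial
$\prod z_k^{|C_k|}$, so none of the polynomials
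$\partial_1^{n_1}\cdots\partial_k^{n_k}p$ is zero. Apply Lemma
\ref{l:barrier} for $k=1,\dots,K$ in turn. Each application preserves the
bounds $\Phi_l\le\phi_l$ needed for the later ones. Hence $(-t,\dots,-t)$ is
above the roots of $\partial_1^{n_1}\cdots\partial_K^{n_K}p$.

{\bf Step 2.} Let $F(w)=\det(M+\diag(w))$ for $w\in\C^I$. From now on
$\partial_i=\partial/\partial w_i$ and $L_k=\sum_{i\in C_k}\partial_i$. The
polynomial $F$ is affine in each variable, and for $J\subset I$
\begin{equation}\label{e:minor}
\Big(\prod_{i\in J}\partial_i\Big)F(x,\dots,x)=\det(M_{I\setminus J}+x\one).
\end{equation}
Let $n=\sum n_k<|I|$. Consider products $\mathcal D$ of $n$ factors, each an
$L_k$ or a $\partial_i$. By (\ref{e:minor}), $(\mathcal DF)(x,\dots,x)$ is
either zero or of degree $|I|-n$ with positive leading coefficient. In the
second case it is real-rooted by (F1). Call $\mathcal D$ {\em good} if this
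polynomial is nonzero and all its roots are less than $-t$. By Step 1 and the
chain rule, $L_1^{n_1}\cdots L_K^{n_K}$ is good.

Suppose $L_k\mathcal D'$ is good, and consider the nonzero polynomials among
\[ q_i(x)=(\partial_i\mathcal D'F)(x,\dots,x),\qquad i\in C_k. \]
Their sum is $(L_k\mathcal D'F)(x,\dots,x)$. Their convex combinations are
obtained by applying operators $\sum\theta_i\partial_i$ to $\mathcal D'F$ and
identifying variables, so they are real-rooted. By (F2),
$\partial_i\mathcal D'$ is good for some $i\in C_k$.

After $n$ such replacements we have a good product of partial derivatives,
with $n_k$ indices from $C_k$. The indices are distinct, since
$\partial_i^2F=0$. If $J$ is the set they form, (\ref{e:minor}) shows that all
eigenvalues of $M_{I\setminus J}$ exceed $t$.

{\bf Step 3.} Suppose there are infinitely many blocks. By (\ref{e:compress})
the finite case applies to the compression of $M$ to $C_1\cup\dots\cup C_K$,
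and gives a set $J_K$. Each block has finitely many subsets. A diagonal
argument therefore provides a subsequence along which $J_K\cap C_k$ is
eventually constant for each $k$. Let $J$ be the union of these eventual
values. A finite subset of $I\setminus J$ lies in
$(C_1\cup\dots\cup C_K)\setminus J_K$ for some $K$. So
$\ip{Mh}{h}\ge t\norm{h}^2$ for finitely supported
$h\in\ell^2(I\setminus J)$, and by continuity on all of
$\ell^2(I\setminus J)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:removal}]
Discard any empty blocks. With $P$ as in Section \ref{s:2}, let
$M=(1+s)\one-P$ and $t=s+c$. Since $P$ is a projection,
\[ M^{-1}=\frac1{1+s}\Big(\one+\frac Ps\Big),\qquad
\sum_{i\in C_k}(M^{-1})_{ii}
=\frac1{1+s}\Big(|C_k|+\frac{\tau(C_k)}s\Big). \]
Lemma \ref{l:matrix} gives a set $J$ that satisfies (\ref{e:removal}) and
$P_{I\setminus J}\le(1-c)\one$. The Gram matrix of $\{u_i\}_{i\notin J}$ has
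the same norm as its frame operator $S^{-1/2}S_{I\setminus J}S^{-1/2}$. Hence
$S_{I\setminus J}\le(1-c)S$, which is $S_J\ge cS$.
\end{proof}

We record the choice of $s$ that leads to $\gamma=\gamma(r,D)$:
\begin{equation}\label{e:choice}
s=\sqrt{\frac{\gamma}{D-r}}\qquad\mbox{gives}\qquad
\frac{s+\gamma}{1+s}\Big(D+\frac1s\Big)=r.
\end{equation}
Indeed, expanding the squares shows that
$1-\gamma=D^{-2}(\sqrt r+\sqrt{(D-1)(D-r)})^2$, so $0<\gamma<1$. The numbers
$y=\sqrt\gamma$ and $w=\sqrt{(1-\gamma)(D-1)}$ then satisfy $w-y=\sqrt{D-r}$.
Thus $s=y/(w-y)$ and $1+s=w/(w-y)$, and
\[ \frac{s+\gamma}{1+s}\Big(D+\frac1s\Big)
=D+\frac{y^2}{s}-\frac{w^2}{1+s}=D-(w-y)^2=r. \]

\subsection{Comparison of traces}

The second lemma is a one-sided form of the trace comparisons behind
necessary density conditions \cite{La,BCHL1,FGHKR}. Counting the large
eigenvalues of a concentration operator is an idea of H.~J.~Landau
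\cite{La}. No metric is used here.

\begin{Lemma}\label{l:compare}
Let $\{f_i\}_{i\in I}$ be a frame for $H$ with lower bound $A$, and let $\ec$
be a frame for $H$ over a measure space $(X,\mu)$. For finite $Q\subset I$,
measurable $E\subset X$ with $\tau_\ec(E)<\infty$, and $0<\eta<1$,
\[ \tau(Q)\le\frac{\tau_\ec(E)}{1-\eta}+\frac1{\eta AA_\ec}
\sum_{i\in Q}\int_{X\setminus E}|\ip{f_i}{e_x}|^2\,d\mu(x). \]
\end{Lemma}

\begin{proof}
Let $T=S_\ec^{1/2}$ and $V=\int_E\ip{\cdot}{T^{-1}e_x}T^{-1}e_x\,d\mu(x)$.
Then $0\le V\le\one$ and $\tr V=\tau_\ec(E)$. The eigenvectors of $V$ with
eigenvalue greater than $1-\eta$ span a space $W$ of dimension at most
$\tau_\ec(E)/(1-\eta)$, and
\[ \eta\dist(Tf_i,W)^2\le\ip{(\one-V)Tf_i}{Tf_i}
=\int_{X\setminus E}|\ip{f_i}{e_x}|^2\,d\mu(x). \]
The invertible operator $L=S^{-1/2}T^{-1}$ maps $Tf_i$ to $u_i$, and
$\norm{L}^2\le1/(AA_\ec)$. If $\Pi$ is the orthogonal projection onto $LW$,
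then
\[ \norm{u_i}^2=\norm{\Pi u_i}^2+\dist(u_i,LW)^2
\le\norm{\Pi u_i}^2+\frac{\dist(Tf_i,W)^2}{AA_\ec}. \]
Sum over $i\in Q$ and use $\sum_{i\in I}\norm{\Pi u_i}^2=\tr\Pi=\dim W$.
\end{proof}

\section{Proof of the main theorem}\label{s:4}

The proof has three parts.
\begin{enumerate}
\item For an arbitrary frame with $\tau^+\le1$, we cut $X$ into large cells
and apply Lemma \ref{l:removal} once.
\item We deduce from Lemma \ref{l:compare} that weak localization gives
$\tau^+\le1$.
\item We show with a random finite frame that the constant is optimal.
\end{enumerate}

\subsection{Frames of trace density at most one}

\begin{Lemma}\label{l:special}
Let $\fc$ be any frame and $a:I\to X$ any map with $D^+(I)\le D<\infty$ and
$\tau^+\le1$. If $1<r<D$ and $0<c<\gamma(r,D)$, there is $J\subset I$ with
$D^+(J)\le r$ and $S_J\ge cS$.
\end{Lemma}

\begin{proof}
Take $s$ from (\ref{e:choice}). Since $c<\gamma(r,D)$, by (\ref{e:growth}) we
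can fix $\rho$ with $v(\rho)>0$ and
\begin{equation}\label{e:rho}
\frac{s+c}{1+s}\Big(D+\frac1s\Big)+\frac2{v(\rho)}\le r.
\end{equation}

{\bf Step 1.} Let $Y\subset X$ be a maximal set of points at mutual distances
greater than $2\rho$. The balls $B_\rho(y)$, $y\in Y$, are disjoint, so
\begin{equation}\label{e:net}
|Y\cap B_N(x)|\le\mu(B_{N+\rho}(x))/v(\rho).
\end{equation}
By maximality the balls $B_{2\rho}(y)$ cover $X$. We can therefore partition
$I$ into finite, possibly empty, sets $C_y\subset Q_{2\rho}(y)$. Let $J$ be
given by Lemma \ref{l:removal} for this partition. Then $S_J\ge cS$.

{\bf Step 2.} If $C_y$ meets $Q_N(x)$, then $y\in B_{N+2\rho}(x)$ and
$C_y\subset Q_{N'}(x)$, where $N'=N+4\rho$. Add (\ref{e:removal}) over these
$y$ and use (\ref{e:net}):
\[ |J\cap Q_N(x)|\le\frac{s+c}{1+s}
\Big(|Q_{N'}(x)|+\frac{\tau(Q_{N'}(x))}s\Big)
+\frac{2\mu(B_{N'}(x))}{v(\rho)}. \]
Divide by $\mu(B_N(x))$, take the supremum over $x$, and let $N\to\infty$.
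By (\ref{e:growth}) and (\ref{e:rho}) we get $D^+(J)\le r$.
\end{proof}

\subsection{Passing to weakly localized frames}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Let $Q\subset Q_N(x)$ be finite. For $i\in Q$, the ball $B_\rho(a(i))$ lies in
$E=B_{N+\rho}(x)$. Lemma \ref{l:compare} gives
\begin{equation}\label{e:trace}
\tau(Q)\le\frac{\mu(B_{N+\rho}(x))}{1-\eta}
+\frac{\Delta(\rho)}{\eta AA_\ec}\,|Q|.
\end{equation}
With $Q=Q_N(x)$ and $N\to\infty$ we obtain
$\tau^+\le(1-\eta)^{-1}+D\Delta(\rho)/(\eta AA_\ec)$. Letting $\rho\to\infty$
and then $\eta\to0$ shows that $\tau^+\le1$. Now Lemma \ref{l:special}
applies.
\end{proof}

Finite density cannot be omitted. If each standard basis vector $e_k$ of
$\ell^2(\Z)$ is replaced by $|k|+1$ copies of $e_k/\sqrt{|k|+1}$, every
subframe has infinite upper density. It is automatic, however, when the norms
are bounded below.

\begin{Corollary}\label{c:norm}
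Let $\fc$ be a weakly localized frame with upper bound $B$ and
$\norm{f_i}^2\ge\delta>0$ for all $i$. Then $D^+(I)\le B/\delta$. For each
$0<\eps\le1$ there is $J\subset I$ with
\[ D^+(J)\le1+\eps\qquad\mbox{and}\qquad
S_J\ge(\sqrt{1+\eps}-1)^2\,\frac\delta B\,S. \]
\end{Corollary}

\begin{proof}
The derivation of (\ref{e:trace}) did not use finite density. Since
$\tau(Q)\ge|Q|\delta/B$, every finite $Q\subset Q_N(x)$ satisfies
\[ \Big(\frac\delta B-\frac{\Delta(\rho)}{\eta AA_\ec}\Big)|Q|
\le\frac{\mu(B_{N+\rho}(x))}{1-\eta}. \]
For large $\rho$ the first factor is positive, so this bounds $|Q_N(x)|$.
Letting $N\to\infty$, $\rho\to\infty$ and $\eta\to0$ in this order gives
$D^+(I)\le B/\delta$. Note that $\delta\le B$. If $B/\delta\le1+\eps$, take
$J=I$. Otherwise use Theorem \ref{t:main}(a) and (\ref{e:gammalow}) with
$D=B/\delta$ and $r=1+\eps$.
\end{proof}

\subsection{The constant cannot be increased}\label{s:sharp}

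Random matrices are the usual test cases for bounds of this kind (compare
\cite{MSS3}). Here all subsets of a given size must be controlled at once.
Let $U$ be a Haar distributed unitary matrix of order $m$. We use two known
results.
\begin{enumerate}
\item[(R1)] (Wachter's law \cite{Wa}; see \cite{Co} for the unitary case.)
Let $Z$ be an $n\times\ell$ corner of $U$. If $m\to\infty$, $n/m\to\alpha$ and
$\ell/m\to\beta$ with $0<\alpha<\beta<1$, then the expected empirical
eigenvalue distribution of $ZZ^*$ converges weakly. The least point of the
support of the limit is $(\sqrt{\beta(1-\alpha)}-\sqrt{\alpha(1-\beta)})^2$.
\item[(R2)] (\cite[Corollary 17]{MM}.) There is an absolute constant
$\kappa>0$ such that, if a real function $F$ of $U$ is $L$-Lipschitz for the
Hilbert--Schmidt norm, then
$\Pr(F\le\mathbb EF-\delta)\le e^{-\kappa m\delta^2/L^2}$ for all $\delta>0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
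{\bf Step 1.} Fix $c>\gamma(r,D)$. For large $n$ let $m=\lfloor Dn\rfloor$ and
$\ell=\lfloor rn\rfloor$. The first $n$ rows of $U$ form a matrix whose $m$
columns are a Parseval frame for $\C^n$. For a set $J$ of $\ell$ columns put
\[ F_J(U)=\frac1n\sum_{j=1}^n\max\{c-\lambda_j(S_J),0\}, \]
where $\lambda_j(S_J)$ are the eigenvalues of $S_J$. The law of $F_J$ does not
depend on $J$. For $\alpha=1/D$ and $\beta=r/D$, the least point in (R1) is
$\gamma(r,D)<c$. Hence there is $\delta>0$ with $\mathbb EF_J\ge\delta$ for
all large $n$.

The map $U\mapsto S_J$ is $2$-Lipschitz for the Hilbert--Schmidt norm. By the
Hoffman--Wielandt inequality, $F_J$ is $2/\sqrt n$-Lipschitz. So (R2) bounds
the probability that some $F_J$ vanishes by $2^me^{-\kappa mn\delta^2/4}$,
which is less than $1$ for large $n$. Fix such an $n$ and a matrix $U$ with
all $F_J(U)>0$. In the resulting Parseval frame for $\C^n$, every subframe
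with lower bound $c$ has at least $\ell+1$ elements.

{\bf Step 2.} Take $X=\Z$ and let $\ec$ be the standard basis of
$\ell^2(\Z)$. For each $k\in\Z$, place a copy of this finite frame on the
coordinates $kn,\dots,kn+n-1$, and let $a$ send its indices to $kn$. The
union is a Parseval frame of density $m/n\le D$. It is $\ell^1$-localized,
because $\ip{f_i}{e_x}=0$ for $|x-a(i)|\ge n$. If $S_J\ge c\one$, then $J$ has
at least $\ell+1$ elements in each copy, and so $D^+(J)\ge(\ell+1)/n>r$.
\end{proof}

\section{Application to Gabor and exponential systems}\label{s:5}

For $z=(x,\omega)\in\R^{2d}$ let $\pi(z)g(t)=e^{2\pi i\ip{\omega}{t}}g(t-x)$,
so that $\gc(g;\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$. The
orthogonality relations \cite[Chapter 3]{Gr} state that
\begin{equation}\label{e:moyal}
\int_{\R^{2d}}|\ip{h}{\pi(z)g}|^2\,dz=\norm{h}^2\norm{g}^2
\qquad(g,h\in L^2(\R^d)).
\end{equation}
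Thus, if $g_0$ is the Gaussian of norm one, $\{\pi(z)g_0\}$ is a reference
frame over $\R^{2d}$ with Lebesgue measure. A family $\{f_i\}_{i\in I}$ with
labels $a(i)\in\R^{2d}$ is a {\em Gabor molecule} with {\em envelope} $\Gamma$
if $|\ip{f_i}{\pi(z)g_0}|\le\Gamma(z-a(i))$ for all $i$ and $z$. In \cite{BCL}
the envelope lies in the amalgam space $W(C,\ell^1)$. Square integrability is
enough.

\begin{Theorem}\label{t:molecule}
A Gabor molecule with envelope in $L^2(\R^{2d})$ that is a frame for
$L^2(\R^d)$ is weakly localized. So is every frame of the form
$\gc(g^1;\Lambda^1)\cup\dots\cup\gc(g^n;\Lambda^n)$ with $g^j\in L^2(\R^d)$.
Hence Theorem \ref{t:main}(a) and Corollary \ref{c:norm} hold for these
frames, with $D^+$ the Beurling density of the labels counted with
multiplicity.
\end{Theorem}

\begin{proof}
We have $\Delta(\rho)\le\int_{|z|>\rho}\Gamma(z)^2dz\to0$. A finite union of
Gabor systems has the envelope $\Gamma(z)=\sum_j|\ip{g^j}{\pi(z)g_0}|$, which
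is in $L^2$ by (\ref{e:moyal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gabor}]
By Theorem \ref{t:molecule}, Corollary \ref{c:norm} applies with
$\delta=\norm{g}^2$. It remains to use $S\ge A\one$.
\end{proof}

If we are free to choose the points, the factor $A/B$ can be made close to
one. For this we quote Bownik's discretization theorem
(\cite[Corollary 7.7]{Bo}, in the form of \cite[Theorem 2.1]{BV2}). There is
an absolute constant $c_0>0$ with the following property. If $\{e_x\}$ is a
Parseval frame over a measure space with $\norm{e_x}\le1$, and $0<\theta<1$,
then some sequence $\{e_{x_i}\}$ is a frame with bounds $(1\pm\theta)K$, where
$c_0\le K\theta^2\le2c_0$.

\begin{Theorem}\label{t:exist}
For each $0<\eta<1$ there is a constant $b_\eta$, depending on nothing else,
such that the following hold for all $0<\eps\le1$ with
$\sigma=(1-\eta)(\sqrt{1+\eps}-1)^2$.

1. Let $\{e_x\}_{x\in X}$ be a Parseval frame of unit vectors over a space
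satisfying (\ref{e:growth}), with
$\sup_y\int_{X\setminus B_\rho(y)}|\ip{e_y}{e_x}|^2d\mu(x)\to0$ as
$\rho\to\infty$. Then some sequence $\{e_{x_i}\}$ of upper density at most
$1+\eps$ is a frame with bounds $\sigma$ and $b_\eta$.

2. For each nonzero $g\in L^2(\R^d)$ there is $\Lambda\subset\R^{2d}$ with
$D_B^+(\Lambda)\le1+\eps$ such that $\gc(g;\Lambda)$ is a frame with bounds
$\sigma\norm{g}^2$ and $b_\eta\norm{g}^2$.

3. For each $\Omega\subset\R^d$ of finite positive measure there is
$\Lambda\subset\R^d$ with $D_B^+(\Lambda)\le(1+\eps)|\Omega|$ such that
$\{e^{2\pi i\ip{\lambda}{\cdot}}\}_{\lambda\in\Lambda}$ is a frame for
$L^2(\Omega)$ with bounds $\sigma|\Omega|$ and $b_\eta|\Omega|$.
\end{Theorem}

\begin{proof}
1. Discretize with $\theta=\eta/3$. The frame $\{e_{x_i}\}$ is weakly
localized with $a(i)=x_i$. Corollary \ref{c:norm} with $\delta=1$ gives a
subframe of upper density at most $1+\eps$ with lower bound
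$\frac{1-\theta}{1+\theta}(\sqrt{1+\eps}-1)^2>\sigma$. Its upper bound is
$(1+\theta)K<b_\eta:=4c_0/\theta^2$.

2 and 3. Apply part 1 to $e_z=\pi(z)g/\norm{g}$ with Lebesgue measure, and to
$e_x=|\Omega|^{-1/2}e^{2\pi i\ip{x}{\cdot}}$ with $d\mu=|\Omega|\,dx$. These
are Parseval frames, by (\ref{e:moyal}) and by Plancherel's theorem. In both
cases $|\ip{e_y}{e_x}|$ is a square integrable function of $x-y$. The points
$x_i$ may repeat, but $x\mapsto e_x$ is continuous. So we can move them to
distinct points $x_i'$ with $|x_i-x_i'|\le1$ and with
$\sum\norm{e_{x_i}-e_{x_i'}}^2$ as small as we like. This keeps the density
and the two strict inequalities obtained in part 1.
\end{proof}

\begin{Remark}
Part 1 applies to normalized reproducing kernels $k_x/\norm{k_x}$ on $\R^n$,
with the measure $\norm{k_x}^2dx$, when $\norm{k_x}$ is bounded above and
below and the kernels are weakly localized. The multiplicities of the points
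are at most $b_\eta$, so deleting repetitions leaves a frame. This removes the
homogeneous approximation property from \cite[Theorem 1.2]{BV2}. For bounded
$\Omega$, bounds of the type in part 3 were obtained in \cite{BV1}. The
optimality in Theorem \ref{t:main}(b) concerns the class of localized frames.
We do not claim it for Gabor systems with one window or for exponentials.
\end{Remark}

\section{The redundancy function and the proofs of Theorems
\ref{t:intrinsic} and \ref{t:counter}}\label{s:6}

For a subframe $\fc[J]$ and finite $Q\subset J$, write
$\tau_J(Q)=\sum_{i\in Q}\ip{f_i}{S_J^{-1}f_i}$. The redundancy function of
$\fc[J]$ consists of the ultrafilter limits of
$|J\cap I_n|/\tau_J(J\cap I_n)$. Lemma \ref{l:removal} controls the numerator.
Lemma \ref{l:compare}, with the subframe itself in the role of $\ec$, controls
the denominator.

\begin{proof}[Proof of Theorem \ref{t:intrinsic}]
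Put $m_n=|I_n|$, so that $\tau(I_n)\le m_n\le(D+o(1))\tau(I_n)$.

{\bf Step 1.} Enumerate $I$ so that every $I_n$ is an initial segment, and cut
the list into consecutive blocks of lengths $1,2,3,\dots$. Apply Lemma
\ref{l:removal} with $c=\gamma=\gamma(r,D)$ and with $s$ from
(\ref{e:choice}). This gives $J$ with $S_J\ge\gamma S$. The set $I_n$ meets at
most $\sqrt{2m_n}+1$ blocks, and their union has at most $\sqrt{2m_n}$
elements outside $I_n$. Adding (\ref{e:removal}) over these blocks gives
\[ |J\cap I_n|\le\frac{s+\gamma}{1+s}\Big(m_n+\frac{\tau(I_n)}s\Big)
+O(\sqrt{m_n})\le(r+o(1))\,\tau(I_n). \]

{\bf Step 2.} Apply Lemma \ref{l:compare} with $Q=I_n$, with $\ec=\fc[J]$ over
$J$ with counting measure, and with $E=J\cap I_n$. By (\ref{e:boundary}), for
each fixed $0<\eta<1$,
\[ \tau(I_n)\le\frac{\tau_J(J\cap I_n)}{1-\eta}+o(m_n). \]
Hence $\tau_J(J\cap I_n)\ge(1-o(1))\tau(I_n)$. Together with Step 1 this gives
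$R^+(\fc[J])\le r$.

{\bf Step 3.} For $c>\gamma$, take the frame of Subsection \ref{s:sharp}, with
its parameters $m,n,\ell$, and exhaust it by unions of whole copies. The sums
in (\ref{e:boundary}) vanish and the redundancy is $m/n\le D$. A subframe has
trace $n$ on each copy. So if $S_J\ge c\one$, its redundancy is at least
$(\ell+1)/n>r$.
\end{proof}

Like the known frames that contain no basis (see \cite{V}), the counterexample
is a direct sum of finite frames in which one direction is shared among many
vectors.

\begin{proof}[Proof of Theorem \ref{t:counter}]
{\bf Step 1.} For $m\ge1$ let $H_m$ have the orthonormal basis consisting of
$u$ and $b_{jk}$, $1\le j,k\le m$. Let $\fc_m$ consist of all the $b_{jk}$
together with
\[ h_j=\frac1{\sqrt m}\Big(u+\sum_{k=1}^mb_{jk}\Big),\qquad1\le j\le m. \]
The squared norms of these vectors are $1$ and $1+1/m$. Let $x=y+\xi u$ with
$y\perp u$, and put $t=(\sum_j|\ip{x}{h_j}|^2)^{1/2}$. The vectors
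$m^{-1/2}\sum_kb_{jk}$ are orthonormal, so $|t-|\xi||\le\norm{y}$. It follows
that the frame sum $\norm{y}^2+t^2$ lies between $\norm{x}^2/3$ and
$3\norm{x}^2$. Thus $\fc=\bigcup_m\fc_m$ is a frame for $\bigoplus_mH_m$.

Index $\fc$ by $\N$ as follows. The vectors of type $b$ occupy the perfect
squares. The vectors of type $h$ occupy the other integers, in order of
increasing $m$.

{\bf Step 2.} Let $\fc[J]$ be a subframe with lower bound $A'$, and let
$m>1/A'$. Then $\fc[J]$ contains every $b_{jk}$ in $\fc_m$, since otherwise
its frame sum at $b_{jk}$ would be at most $1/m$. Testing at $u$ shows that
the number $n_m$ of vectors $h_j\in\fc_m$ that it contains is at least $A'm$.

The linear relations among the vectors kept from $\fc_m$ are as follows. The
kept $h_j$ have arbitrary coefficients $\beta_j$ with $\sum\beta_j=0$, and
$b_{jk}$ has coefficient $-\beta_j/\sqrt m$, where $\beta_j=0$ if $h_j$ is
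not kept. Such a relation has squared norm $2\sum|\beta_j|^2$. By Section
\ref{s:2}, $1-\ip{h_j}{S_J^{-1}h_j}$ is the diagonal entry at $h_j$ of the
projection onto the space of relations. This entry is the maximum of
$|\beta_j|^2$ over relations of norm at most one, which is
$\frac12(1-1/n_m)$. Therefore, for every kept $h_j\in\fc_m$,
\begin{equation}\label{e:half}
\ip{h_j}{S_J^{-1}h_j}=\frac12+\frac1{2n_m}\longrightarrow\frac12
\qquad(m\to\infty).
\end{equation}

{\bf Step 3.} The set $I_n$ contains at most $\sqrt n$ vectors of type $b$.
Its vectors of type $h$ are all those of $\fc_1,\fc_2,\dots$ up to some point,
followed by an incomplete group of $O(\sqrt n)$ vectors. By Step 2,
$J\cap I_n$ contains at least $A'n-O(\sqrt n)$ vectors of type $h$. Hence the
vectors of type $b$ form a vanishing fraction of $J\cap I_n$, as do the
vectors of any fixed $\fc_m$. Now (\ref{e:half}) gives
$\tau_J(J\cap I_n)/|J\cap I_n|\to1/2$, so the redundancy of $\fc[J]$ is $2$
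along every free ultrafilter.
\end{proof}

\end{document}
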